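\documentclass[11pt,onecolumn,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,braket}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\bf Sharp thresholds for the emergence of the operator formalism in dynamical reduction models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dynamical reduction models the outcome of an experiment is a property of the mass density, whose probability law is not quadratic in the initial state. Bassi, Ghirardi and Salvetti obtained an approximate description by a positive operator valued measure (POVM), taking the localization of the pointer as a hypothesis. We obtain it with no localization hypothesis, for every Hamiltonian and for outcomes depending on the whole history of the mass density. If the measured system has dimension $d$, and histories displaying different outcomes are at Hellinger distance at least $\delta$, the error is at most $\sqrt2\,(\sqrt\eta+d^{1/4}e^{-\delta^2/4})$, where $\eta$ bounds the probability that no outcome is displayed. The threshold $\delta^2=\ln d$ is optimal. A second optimal threshold, $\delta^2=2\ln d$, decides whether the outcome can be read from the flashes. We also find the asymptotic worst-case distance between the law of the history and the nearest POVM, and we remove the localization hypothesis for instantaneous pointer readings.
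\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Dynamical reduction models (DRMs) replace the measurement postulates of quantum mechanics with a single stochastic law of motion. We work mainly with the GRW model~\cite{grw} and the mass density ontology~\cite{ggb}, which can be summarized as follows.\\

\noindent\textsc{Axiom A: states.} A system of $N$ distinguishable particles, possibly with internal degrees of freedom, is described by a unit vector $\Psi_t$ of its Hilbert space.\\

\noindent\textsc{Axiom B: evolution.} The unitary evolution is interrupted, at the times of independent Poisson processes of rates $\lambda_1,\dots,\lambda_N$, by the jumps
\begin{equation}
\Psi\longrightarrow\frac{L_n({\bf x})\Psi}{\|L_n({\bf x})\Psi\|},\qquad
L_n({\bf x})=g({\bf q}_n-{\bf x})^{1/2},\qquad g({\bf x})=(\alpha/\pi)^{3/2}e^{-\alpha{\bf x}^2}.
\end{equation}
The center ${\bf x}$ has probability density $\|L_n({\bf x})\Psi\|^2$. The triple $(t,n,{\bf x})$ is called a \emph{flash}.\\

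\noindent\textsc{Axiom C: ontology.} Matter is distributed in space with density
\begin{equation}\label{eq:m}
m({\bf x},t)=\sum_n m_n\braket{\Psi_t|\delta^{(3)}({\bf q}_n-{\bf x})|\Psi_t}.
\end{equation}

Nothing in these axioms says that the statistics of experiments are given by operators. Bassi, Ghirardi and Salvetti~\cite{bgs} addressed this point, following the analysis of Bohmian mechanics in Ref.~\cite{dgz}. They assumed that the wave function of a pointer has spread at most $\sigma_q$, and that, except with probability $\eta$, its mean position ends in one of a family of intervals separated by a distance of order $\ell$. They concluded that the outcome statistics agree with those of a POVM up to
\begin{equation}\label{eq:bgs}
2\left[(\sigma_q/\ell)^2+\eta\right].
\end{equation}
The localization hypothesis was taken from the solution of one particular measurement model~\cite{bs}.

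Goldstein, Tumulka and Zangh\`\i~\cite{gtz} then proved an exact POVM theorem for outcomes defined by the flashes (see also~\cite{tum}). They transferred it to the mass density through the macroscopic equivalence of the two ontologies~\cite{agtz}. As they point out, this last step does not have the mathematical status of their theorem, and they knew of no derivation starting from the mass density itself. Cowan and Tumulka~\cite{ct} showed that $m$ cannot be measured with microscopic accuracy, and argued that a coarse-grained version usually can.

Which features of the mass density, then, obey the operator formalism by virtue of Axioms A--C alone? We answer in terms of a distance $\delta$ between histories of the mass density. Roughly, $\delta^2$ counts the collapses suffered by the matter that two histories place differently. If the measured system has dimension $d$, we prove that:
\begin{itemize}
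\item outcomes separated by $\delta^2$ above $\ln d$ have POVM statistics;
\item outcomes separated by $\delta^2$ above $2\ln d$ can be read from the flashes;
\item in both cases the error due to the finite separation decays exponentially in the excess, and neither threshold can be lowered by more than an additive constant.
\end{itemize}
The first statement is proved directly from the mass density, and it holds in a range where the equivalence with the flashes can fail.

Sec.~\ref{sec:example} gives an example showing that some separation is needed. Sec.~\ref{sec:main} contains the main theorem, and Sec.~\ref{sec:opt} proves its optimality. In Sec.~\ref{sec:pointer} we treat continuous models and return to the pointer of Ref.~\cite{bgs}. Sec.~\ref{sec:concl} concludes.

One of our tools is borrowed from statistics. Property 2 below is an instance of the theory of Hellinger processes~\cite{js}. Its use in Theorem 2 follows a bound of Hutter and Muchnik~\cite{hm} for sequence prediction. Tsang~\cite{tsang} proved the closely related result that the mean integrated error of a wrongly initialized quantum filter is at most the relative entropy of the two initial states. The new results are Theorems 1, 3 and 4.

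\section{Failure of the exact formalism: a simple example}
\label{sec:example}

Let an impulsive coupling send the state $a\ket{+}+b\ket{-}$ of a spin to $a\ket{+}\otimes f_++b\ket{-}\otimes f_-$, where $f_\pm$ are wave packets of one particle with disjoint supports. Let the Hamiltonian vanish afterwards. Consider the event that, at time $t$, each support carries half of the mass.

For the initial states $\ket{\pm}$ this event has probability zero. For the states $(\ket+\pm\ket-)/\sqrt2$ it occurs whenever there has been no collapse, so its probability is at least $e^{-\lambda t}$. The sum of the expectation values of an operator is the same over both bases. Hence every operator misrepresents the probability by at least $e^{-\lambda t}/2$ for one of the four states. The obstruction is the familiar one: ensembles with the same density matrix can give different laws for $m$~\cite{unr}.

Here the anomaly is removed by the first collapse. In a general experiment the Hamiltonian can keep creating superpositions, and the problem is to bound the total anomaly that can accumulate.

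\section{The operator formalism for the mass density}
\label{sec:main}

\subsection{The link between outcomes and histories}

An experiment runs during a finite interval $[0,T]$, with an arbitrary strongly continuous unitary propagator $U(t,s)$. We make one assumption.
\begin{description}
\item[\it Assumption 1.] The initial state is $\psi\otimes\phi$. The state $\psi$ of the measured system lies in a space ${\mathcal H}^S$ of dimension $d<\infty$. The state $\phi$ of the apparatus may be random, with a law independent of $\psi$.
\end{description}
Only the space of initial preparations has to be finite dimensional. The apparatus may include any environment.\\

\noindent\textsc{Definition 1: History.} Let $\gamma=\min_n\lambda_n/m_n$. The \emph{history} of a run is the function
\begin{equation}\label{eq:h}
h({\bf x},t)=\sqrt{\gamma\,(g*m)({\bf x},t)},
\end{equation}
regarded as a point of ${\mathcal X}=L^2({\mathbb R}^3\times[0,T])$.\\

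Convolution with $g$ is injective, so $h$ determines $m(\cdot,t)$ for almost every $t$. The quantity $\|h-h'\|^2$ is $\gamma$ times the time integral of the squared Hellinger distance between two smeared mass densities.\\

\noindent\textsc{Definition 2: Calibration.} Let ${\mathcal O}$ be a countable set. A \emph{calibration of separation $\delta>0$} is a family of Borel sets $C_v\subset{\mathcal X}$, $v\in{\mathcal O}$, at mutual distances at least $\delta$. The outcome is $Z=v$ if $h\in C_v$, and is undefined if $h$ lies in no $C_v$. We write $\eta(\psi)$ for the probability that $Z$ is undefined.\\

For example, take disjoint regions of space. Let $C_v$ require that, throughout a fixed interval of length $\tau$, region $v$ contains a smeared mass of at least $0.9\,m_P$ and each of the others at most $0.1\,m_P$. One can then take
\[
\delta^2=2(\sqrt{0.9}-\sqrt{0.1})^2\gamma m_P\tau=0.8\,\gamma m_P\tau .
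\]
With a rate of $10^{-16}\,$s$^{-1}$ per nucleon, $m_P=1\,$g and $\tau=1\,$ms, this is about $5\times10^4$.

\subsection{The link between histories and microscopic states}

The \emph{record} $\omega$ of a run consists of $\phi$ and of the flashes $(t_i,n_i,{\bf x}_i)$, $i=1,\dots,k$, in time order. Let $\mu$ be the product of the law of $\phi$ with the measure that sums over $k$ and the labels and integrates over ordered times and centers. Put $\Lambda=\sum_n\lambda_n$ and
\begin{equation}
K(\omega)\psi=e^{-\Lambda T/2}\,U(T,t_k)\sqrt{\lambda_{n_k}}L_{n_k}({\bf x}_k)\cdots\sqrt{\lambda_{n_1}}L_{n_1}({\bf x}_1)\,U(t_1,0)\,\psi\otimes\phi .
\end{equation}
By Axiom B the record has density $\|K(\omega)\psi\|^2$ with respect to $\mu$. Each factor is injective, so $M=K^\dagger K$ is positive definite. This gives the first of the two properties that we need; it is the POVM theorem for flashes~\cite{gtz,tum}.
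\begin{description}
\item[\it Property 1.] The record has density $p_\psi(\omega)=\braket{\psi|M(\omega)|\psi}$, where $M(\omega)$ is a positive definite operator on ${\mathcal H}^S$ and $\int M\,d\mu=I$. In particular $p_\psi\le\Tr M$ for unit $\psi$, and $\int\Tr M\,d\mu=d$.
\end{description}

The history is a function $h^\psi(\omega)$ of the record \emph{and of $\psi$}, and so is the outcome $Z^\psi(\omega)$. This is why Property 1 does not settle the problem. The second property controls the dependence on $\psi$.

For a density matrix $\rho$ on ${\mathcal H}^S$ put $p_\rho=\Tr(\rho M)$. Let $\rho_t(\omega)$ be the normalized state obtained from $\rho\otimes\ket\phi\bra\phi$ by applying the unitary evolution and the localizations of $\omega$ before time $t$. Define $h^\rho(\omega)$ from $\rho_t$ as in Eqs.~\eqref{eq:m} and~\eqref{eq:h}.
\begin{description}
\item[\it Property 2.] For any two density matrices $\rho,\sigma$ on ${\mathcal H}^S$,
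\begin{equation}\label{eq:hell}
\int\sqrt{p_\rho\,p_\sigma}\;\exp\left(\tfrac12\|h^\rho-h^\sigma\|^2\right)d\mu\le1 .
\end{equation}
\end{description}
To prove it, introduce the flash rates $r^\rho_n({\bf x},t)=\lambda_n\Tr[\rho_t\,g({\bf q}_n-{\bf x})]$. They satisfy $\sum_n\int r^\rho_n\,d^3x=\Lambda$. Multiplying the successive normalization factors gives
\[
p_\rho=e^{-\Lambda T}\prod_i r^\rho_{n_i}({\bf x}_i,t_i).
\]
Let $s_n=(r^\rho_nr^\sigma_n)^{1/2}$ and
\begin{equation}
D^2=\sum_n\iint\left(\sqrt{r_n^\rho}-\sqrt{r_n^\sigma}\right)^2d^3x\,dt=2\Lambda T-2\sum_n\iint s_n\,d^3x\,dt .
\end{equation}
Then
\begin{equation}
\sqrt{p_\rho p_\sigma}\;e^{D^2/2}=\exp\Big(-\sum_n\iint s_n\,d^3x\,dt\Big)\prod_is_{n_i}({\bf x}_i,t_i).
\end{equation}
The rates $s_n({\bf x},t)$ depend only on $\phi$ and on the flashes before $t$, and their total is at most $\Lambda$. The right-hand side is therefore the probability density of the non-explosive point process with these rates, and it integrates to one.

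Finally, $(h^\rho)^2=\sum_nc_nr_n^\rho$ with $c_n=\gamma m_n/\lambda_n\le1$. The triangle inequality in ${\mathbb R}^N$ gives, at each point, $(h^\rho-h^\sigma)^2\le\sum_nc_n(\sqrt{r_n^\rho}-\sqrt{r_n^\sigma})^2$. Hence $\|h^\rho-h^\sigma\|\le D$, and Eq.~\eqref{eq:hell} follows. The argument is unchanged if the sum in Eq.~\eqref{eq:m} is restricted to some of the particles, such as those of a pointer.

\subsection{The emergence of the POVM}

We can now state the main result. For a POVM $\{O_v\}$ we write $O_V=\sum_{v\in V}O_v$.\\

\noindent\textsc{Theorem 1.} Consider any experiment and any calibration of separation $\delta$.
\begin{enumerate}
\item[(a)] Let ${\mathcal S}$ be any set of unit vectors of ${\mathcal H}^S$ on which $\eta(\psi)\le\eta$. There is a POVM $\{O_v\}$ on ${\mathcal H}^S$ such that, for all $\psi\in{\mathcal S}$ and $V\subset{\mathcal O}$,
\begin{equation}\label{eq:a}
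\left|\PP^\psi[Z\in V]-\braket{\psi|O_V|\psi}\right|\le\sqrt2\left(\sqrt\eta+d^{1/4}e^{-\delta^2/4}\right).
\end{equation}
\item[(b)] There is a randomized function $\hat Z$ of the record, independent of $\psi$, such that for every unit vector $\psi$
\begin{equation}\label{eq:b}
\PP^\psi[Z\text{ is defined and }Z\ne\hat Z]\le d^{1/2}e^{-\delta^2/4}.
\end{equation}
The law of $\hat Z$ is exactly that of a POVM. For this POVM the left-hand side of Eq.~\eqref{eq:a} is at most $\eta(\psi)+d^{1/2}e^{-\delta^2/4}$.
\end{enumerate}

The bounds do not involve the Hamiltonian, the duration, the size of the apparatus or the number of outcomes. Part (b) is the more accurate one for macroscopic separations, and it is a quantitative form of the equivalence of the two ontologies. Part (a) reaches down to half the value of $\delta^2$.

We now prove the theorem, using only Properties 1 and 2. Write $Z^\psi\nsim Z^{\psi'}$ for the event that both outcomes are defined and differ. On this event the histories are at distance at least $\delta$, so Property 2 gives
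\begin{equation}\label{eq:pair}
\int\sqrt{p_\psi p_{\psi'}}\;\one[Z^\psi\nsim Z^{\psi'}]\,d\mu\le e^{-\delta^2/2}.
\end{equation}
We also use two standard results.
\begin{itemize}
\item The minimax theorem~\cite{fan}: if the functions $f(\cdot,\psi)$ are convex and continuous on a compact convex set, then $\min_x\sup_\psi f(x,\psi)=\sup\min_x\sum_i\pi_if(x,\psi_i)$. The last supremum is over finite ensembles of states $\psi_i$ with probabilities $\pi_i$.
\item The Powers--St\o rmer inequality~\cite{ps}: $\|X^{1/2}-Y^{1/2}\|_2^2\le\|X-Y\|_1$ for positive matrices $X,Y$. Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm and $\|\cdot\|_1$ the trace norm.
\end{itemize}

\subsubsection{Proof of part (a)}

The families $O=\{O_v\}$ with $O_v\ge0$ and $\sum_vO_v\le I$ form a convex set, compact in the product topology. The function
\begin{equation}
\Delta(O,\psi)=1-\sum_v\min\left\{\PP^\psi[Z=v],\braket{\psi|O_v|\psi}\right\}
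\end{equation}
is convex in $O$, and continuous by dominated convergence. It does not increase when $O$ is completed to a POVM by adding $I-\sum_vO_v$ to one effect. For a POVM it bounds the left-hand side of Eq.~\eqref{eq:a}. By the minimax theorem, it suffices to find $O$ with small average $\Delta$ for a given ensemble $(\pi_i,\psi_i)_{i=1}^k$ in ${\mathcal S}$.

The idea is to attach the label $v$ to the part of the state that displays the outcome $v$. This operation is nonlinear in $\psi$, but it nearly preserves scalar products. As in Uhlmann's theorem~\cite{uhl}, it can therefore be approximated by an isometry.

Let ${\mathcal K}=L^2(\mu;{\mathcal H}^S)$. By Property 1, $(\Phi\psi)(\omega)=M(\omega)^{1/2}\psi$ defines an isometry $\Phi:{\mathcal H}^S\to{\mathcal K}$. Put $\Phi_{iv}=\one[Z^{\psi_i}=v]\,\Phi\psi_i$. Define $F,A:{\mathbb C}^k\to{\mathcal K}$ and $B:{\mathbb C}^k\to{\mathcal K}\otimes\ell^2({\mathcal O})$ on the standard basis by
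\begin{equation}
F\ket i=\sqrt{\pi_i}\,\Phi\psi_i,\qquad
A\ket i=\sqrt{\pi_i}\sum_v\Phi_{iv},\qquad
B\ket i=\sqrt{\pi_i}\sum_v\Phi_{iv}\otimes\ket v .
\end{equation}
With $\bar\eta=\sum_i\pi_i\eta(\psi_i)\le\eta$, we have
\[
\|F\|_2^2=1,\qquad \|A\|_2^2=\|B\|_2^2=1-\bar\eta,\qquad \|F-A\|_2^2=\bar\eta .
\]
By Eq.~\eqref{eq:pair},
\begin{equation}
\left|(A^\dagger A-B^\dagger B)_{ij}\right|=\sqrt{\pi_i\pi_j}\,\Big|\sum_{v\ne v'}\braket{\Phi_{iv}|\Phi_{jv'}}\Big|\le\sqrt{\pi_i\pi_j}\,e^{-\delta^2/2},
\end{equation}
so $\|A^\dagger A-B^\dagger B\|_2\le e^{-\delta^2/2}$. Let $\Pi$ be the projection onto $(\ker F)^\perp$. Its rank is at most $d$, however large $k$ is. Therefore
\begin{equation}\label{eq:beta}
\|\Pi(A^\dagger A-B^\dagger B)\Pi\|_1\le\beta^2,\qquad\beta=d^{1/4}e^{-\delta^2/4}.
\end{equation}

Write $A\Pi=U_A(\Pi A^\dagger A\Pi)^{1/2}$ and $B\Pi=U_B(\Pi B^\dagger B\Pi)^{1/2}$, with $U_A,U_B$ isometric on the range of $\Pi$. On the finite-dimensional space spanned by the ranges of $U_A$ and $\Phi$, choose an isometry $W$ into ${\mathcal K}\otimes\ell^2({\mathcal O})$ with $WU_A=U_B$. The Powers--St\o rmer inequality gives $\|WA\Pi-B\Pi\|_2\le\beta$.

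Put $x=\|(F-A)\Pi\|_2$ and $y=\|(F-A)\Pi^\perp\|_2=\|A\Pi^\perp\|_2$, so that $x^2+y^2=\bar\eta$. Since $\|A\|_2=\|B\|_2$, Eq.~\eqref{eq:beta} also gives $\|B\Pi^\perp\|_2^2\le y^2+\beta^2$. Hence
\begin{equation}\label{eq:WF}
\|WF-B\|_2^2=\|(WF-B)\Pi\|_2^2+\|B\Pi^\perp\|_2^2\le(x+\beta)^2+y^2+\beta^2\le\bar\eta+2\sqrt{\bar\eta}\,\beta+2\beta^2 .
\end{equation}

Define the POVM
\begin{equation}
O_v=(W\Phi)^\dagger\,(I\otimes\ket v\bra v)\,W\Phi,
\end{equation}
and let $b_i=\sum_v(\PP^{\psi_i}[Z=v]\braket{\psi_i|O_v|\psi_i})^{1/2}$. Write each product under the root as the minimum of its two factors times their maximum. The Cauchy--Schwarz inequality then gives $b_i^2\le(1-\Delta_i)(1+\Delta_i)$, where $\Delta_i=\Delta(O,\psi_i)$. Thus $\Delta_i^2\le2-2b_i$.

The same inequality, applied for each $v$, gives $\sum_i\pi_ib_i\ge\operatorname{Re}\Tr(B^\dagger WF)$. With Eq.~\eqref{eq:WF} we conclude that
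\begin{equation}
\Big(\sum_i\pi_i\Delta_i\Big)^2\le2-2\operatorname{Re}\Tr(B^\dagger WF)=\|WF-B\|_2^2+\bar\eta\le2(\sqrt\eta+\beta)^2 .
\end{equation}
This proves part (a).

\subsubsection{Proof of part (b)}

A randomized function of the record is specified by the probabilities $\kappa_v(\omega)$ of its values. The families with $\kappa_v\ge0$ and $\sum_v\kappa_v\le1$ form a convex set, compact in the product of the weak$^*$ topologies of $L^\infty(\mu)$. The error probability
\[
\sum_v\int p_\psi\,\one[Z^\psi=v]\,(1-\kappa_v)\,d\mu
\]
is affine and continuous on this set. It does not increase when $\sum_v\kappa_v$ is completed to one. So it again suffices to treat a finite ensemble.

Let $w_v=\sum_i\pi_ip_{\psi_i}\one[Z^{\psi_i}=v]$, $w=\sum_vw_v$ and $w_*=\max_vw_v$. Choose for $\hat Z$ the first maximizing $v$ in a fixed enumeration. The average error is $\int(w-w_*)\,d\mu$, and
\begin{equation}
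(w-w_*)^2\le w^2-ww_*\le\sum_{v\ne v'}w_vw_{v'}
\le\Tr M\sum_{i,j}\pi_i\pi_j\sqrt{p_{\psi_i}p_{\psi_j}}\;\one[Z^{\psi_i}\nsim Z^{\psi_j}] .
\end{equation}
Take square roots and integrate. The Cauchy--Schwarz inequality, Property 1 and Eq.~\eqref{eq:pair} bound the result by $d^{1/2}e^{-\delta^2/4}$. This proves Eq.~\eqref{eq:b}. The law of $\hat Z$ is given by $O_v=\int\kappa_vM\,d\mu$, and the last assertion follows.

\subsection{The law of the whole history}

A statement can also be made without choosing a calibration. Let $G$ be a POVM on ${\mathcal H}^S$ with outcomes in ${\mathcal X}$. Denote by ${\mathcal W}^2(G,\psi)$ the squared Wasserstein distance between the law of the history and $\braket{\psi|G(\cdot)|\psi}$. This is the infimum of $\EE\|h-\hat h\|^2$ over all joint distributions having these two marginals.\\

\noindent\textsc{Theorem 2.} For every experiment there is a function $\hat h$ of the record, whose law is given by a POVM $G$, such that for every unit vector $\psi$
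\begin{equation}
\EE^\psi\exp\left(\tfrac12\|h-\hat h\|^2\right)\le\sqrt d,\qquad{\mathcal W}^2(G,\psi)\le\ln d .
\end{equation}

Indeed, take $\sigma=I/d$, $\hat h=h^\sigma$ and $G(C)=\int\one[\hat h\in C]\,M\,d\mu$. Since $p_\psi\le d\,p_\sigma$, we have $p_\psi\le\sqrt{d\,p_\psi p_\sigma}$, and Property 2 gives the first inequality. Jensen's inequality gives the second.

\section{Optimality of the thresholds}
\label{sec:opt}

We now show that the dependence on $d$ found above is the true one. The lower bounds (a) and (c) hold against all POVMs, whether or not they are built from the flashes.\\

\noindent\textsc{Theorem 3.} Fix $0<\varepsilon<1/10$. For every sufficiently large $d$, each of the following is realized by a GRW experiment with a pure apparatus state and a bounded, piecewise constant Hamiltonian.
\begin{enumerate}
\item[(a)] There are a calibration with $\delta^2=\ln(\varepsilon d)-2$ and $2d$ states with $\eta(\psi)\le4\varepsilon$, such that every POVM misrepresents an outcome probability by at least $1/2-4\varepsilon$ for one of these states.
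\item[(b)] There are a calibration with $\delta^2=2\ln(\varepsilon d)-4$ and $d$ states with $\eta(\psi)\le4\varepsilon$, such that every randomized function $\hat Z$ of the record has $\PP^\psi[\hat Z=Z]\le6\varepsilon$ for one of these states.
\item[(c)] Every POVM $G$ with outcomes in ${\mathcal X}$ has $\sup_\psi{\mathcal W}^2(G,\psi)\ge\ln d-\ln\ln d-2$.
\end{enumerate}

For the calibration in (b), the bound~\eqref{eq:a} tends to $2\sqrt{2\varepsilon}$ as $d\to\infty$. The outcomes thus have POVM statistics to good accuracy, although they cannot be read from the flashes. Part (c) and Theorem 2 show that the worst-case squared distance from the nearest POVM is $(1+o(1))\ln d$.

\subsection{Two experiments}

The apparatus has $N$ particles of equal mass and collapse rate $1$. The measured system is an internal degree of freedom with basis $\ket J$, $J=1,\dots,d$, where $d\ge3$. Fix a normalized function $f$ supported in the unit ball. For $R>2$, let $\ket j_i$ be the state $f({\bf x}-R(i,j,0))$ of particle $i$, in which we say that it occupies site $j\in\{1,\dots,d\}$. Put
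\begin{equation}
\chi_J=\bigotimes_{i=1}^N\frac1{\sqrt{d-1}}\sum_{j\ne J}\ket j_i,\qquad s=\frac N{d-1}.
\end{equation}
In the state $\chi_J$ every particle avoids site $J$. The Gram matrix of these vectors has constant off-diagonal entries in $[0,1)$, so they are linearly independent. Let $\psi_1,\dots,\psi_d$ be a basis of ${\mathcal H}^S$ with the same Gram matrix. For any fixed $\phi$ there are unitary operators acting as
\begin{equation}
\text{I:}\quad\ket J\otimes\phi\mapsto\ket J\otimes\chi_J,\qquad\qquad
\text{II:}\quad\psi_J\otimes\phi\mapsto\ket1\otimes\chi_J .
\end{equation}
In experiments I and II, a bounded Hamiltonian generates the respective operator during $[0,1/R]$. The Hamiltonian vanishes afterwards.

Let $a_j(h)$ be the norm of the restriction of $h$ to the slab $|x_2-Rj|<R/2$. The slabs are disjoint, so
\begin{equation}\label{eq:lip}
\|h-h'\|^2\ge\sum_j\left(a_j(h)-a_j(h')\right)^2 .
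\end{equation}
Given an initial state, let $X=(X_1,\dots,X_N)$ be random sites with the Born distribution of its image under I or II. Let $\tau_i$ be the time of the first collapse of particle $i$. These times are independent exponential variables of mean one, independent of $X$.\\

\noindent\textsc{Lemma.} Fix $d$, $N$ and the initial state. As $R\to\infty$ and then $T\to\infty$, the vector $a(h)$ converges in law, in the compact space $[0,\infty]^d$, to the vector $a^*$ given by
\begin{equation}\label{eq:astar}
(a_j^*)^2=\sum_i\int_0^\infty\PP\left[X_i=j\mid X_k\text{ for all }k\text{ with }\tau_k\le t\right]dt .
\end{equation}

To prove this, note that the probability of a collapse during $[0,1/R]$ tends to zero. Afterwards only multiplication operators act, and Axiom B is equivalent to the following description. A configuration is drawn from $|\Psi|^2$. Each flash occurs at the position of its particle plus an independent error with density $g$. The function $|\Psi_t|^2$, summed over the internal index, is the conditional density of the configuration given the past flashes.

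The position of particle $i$ is $R(i,X_i,0)$ plus an independent offset with density $|f|^2$. Keep the sites, offsets, errors and collapse times fixed, and let $R\to\infty$. For a particle that has been hit, the likelihood of its true site is positive and independent of $R$, while that of any other site tends to zero. The conditional site probabilities therefore tend to those in Eq.~\eqref{eq:astar}. The weight of a smeared packet outside its own slab also tends to zero. Dominated convergence on $[0,T]$, followed by monotone convergence in $T$, proves the lemma.

We record some consequences. Let $E$ be the set of sites taken by no $X_i$. Then $a_j^*<\infty$ exactly when $j\in E$. If the particles are in the state $\chi_J$, then
\begin{equation}\label{eq:xi}
a_J^*=0,\qquad a_j^*=\xi\quad(j\in E,\ j\ne J),\qquad\xi^2=\frac1{d-1}\sum_i\tau_i .
\end{equation}
The variable $\xi^2$ has mean $s$ and variance $s/(d-1)$.

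Suppose now that $J$ is uniformly random. Let $\nu_k$ be the number of sites not taken by the first $k$ particles to be hit, so that $\nu_N=|E|$. A given sequence of $k$ sites has probability $\nu_k/[d(d-1)^k]$. Given that sequence, $J$ is uniform on the $\nu_k$ remaining sites. Since there are $d^k$ sequences,
\begin{equation}\label{eq:nu}
\EE[1/\nu_k]\le\frac1d\left(\frac d{d-1}\right)^k,\qquad\EE[1/|E|]\le\frac{e^s}d .
\end{equation}

\subsection{Proof of parts (a) and (b)}

We use experiment I with $N=\lfloor(d-1)\ln(\varepsilon d)\rfloor$, so that $e^s/d\le\varepsilon$. Consider the basis $\{\ket J\}$ and its Fourier basis.

For each Fourier state, $X$ has the law corresponding to uniformly random $J$. Let $j\in E$. While exactly $k$ particles have been hit, each of the other $N-k$ has conditional probability $(1-1/\nu_k)/(d-1)$ of occupying $j$. This stage lasts for a time $u_k$ of mean $1/(N-k)$, independent of $\nu_k$. Hence, by Eq.~\eqref{eq:nu},
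\begin{equation}
(a_j^*)^2=\xi^2-Y,\qquad Y=\frac1{d-1}\sum_{k=0}^{N-1}\frac{(N-k)u_k}{\nu_k},\qquad\EE Y\le\frac1d\left(\frac d{d-1}\right)^N\le\varepsilon .
\end{equation}

Put $\theta^2=\ln(\varepsilon d)-1$ and $\zeta=\theta-\sqrt{\theta^2-1}$, and define
\begin{equation}
C_0=\{h:a_j(h)>\theta\text{ for all }j\},\qquad
C_J=\{h:a_J(h)<\zeta,\ a_j(h)>\theta\text{ for all }j\ne J\}.
\end{equation}
By Eq.~\eqref{eq:lip}, the squared distance between $C_0$ and $C_J$ is at least $\ln(\varepsilon d)-2$. The squared distance between two of $C_1,\dots,C_d$ is at least twice this number.

Markov's inequality gives $\PP[Y\ge1/2]\le2\varepsilon$. For large $d$, Chebyshev's inequality gives $\PP[\xi^2\le\theta^2+1/2]\le\varepsilon$. The conditions defining the sets are open in $[0,\infty]^d$. By the lemma we can therefore fix $T$, and then $R\ge N/\varepsilon$, so that
\begin{itemize}
\item each state $\ket J$ gives $h\in C_J$ with probability at least $1-4\varepsilon$;
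\item each Fourier state gives $h\in C_0$ with probability at least $1-4\varepsilon$.
\end{itemize}

For (a), take the calibration $C_0,\dots,C_d$. The average of $\PP^\psi[Z=0]$ is at most $4\varepsilon$ over one basis and at least $1-4\varepsilon$ over the other. The average of $\braket{\psi|O_0|\psi}$ equals $\Tr O_0/d$ over both. The claim follows.

For (b), take the calibration $C_1,\dots,C_d$ and the state $\ket J$ with $J$ uniform. A collapse occurs before $1/R$ with probability at most $\varepsilon$. Otherwise the record depends on $J$ only through $X$, and $J$ is uniform on $E$ given $X$. Thus $\PP[\hat Z=J]\le\varepsilon+\EE[1/|E|]\le2\varepsilon$. Consequently $\PP[\hat Z=Z]\le6\varepsilon$ on average, and hence for some $J$.

\subsection{Proof of part (c)}

We use experiment II with $N=\lfloor(d-1)\ln(d/\ln d)\rfloor$. The argument rests on outcomes forbidden by destructive interference, in the spirit of Ref.~\cite{pbr}. They force any accurate POVM to reveal no more about $J$ than the set $E$ does.

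Consider the finitely many states $\psi_J$ and $(\psi_J-\psi_{J'})/\|\psi_J-\psi_{J'}\|$, $J\ne J'$. Choose a sequence of pairs $(R,T)$ along which the convergence in the lemma holds for all of them. Suppose that every experiment of the sequence admits a POVM with $\sup_\psi{\mathcal W}^2<c$, where $c=\ln d-\ln\ln d-2$.

Push these POVMs, and joint distributions of cost less than $c$, forward by the map $a$. Pass to a weakly convergent subsequence. We obtain a POVM $G$ with outcomes in $[0,\infty]^d$. For each of our states $\psi$ we also obtain a random pair $(a^*,b)$ such that $b$ has law $\braket{\psi|G(\cdot)|\psi}$ and
\begin{equation}\label{eq:cost}
\EE\sum_j(a_j^*-b_j)^2\le c .
\end{equation}
Here a term is read as $0$ if both entries are infinite, and as $\infty$ if exactly one is. This cost is lower semicontinuous, so Eq.~\eqref{eq:cost} follows from Eq.~\eqref{eq:lip}. In particular, the set of finite coordinates of $b$ is almost surely $E$.

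The vector $\chi_J-\chi_{J'}$ vanishes on every configuration that avoids both $J$ and $J'$. Hence, for each Borel set $C\subset\{b:b_J<\infty,\ b_{J'}<\infty\}$,
\begin{equation}
\braket{\psi_J-\psi_{J'}|G(C)|\psi_J-\psi_{J'}}=0 .
\end{equation}
Since $G(C)\ge0$, this implies $G(C)^{1/2}\psi_J=G(C)^{1/2}\psi_{J'}$. The laws of $b$ for $\psi_J$ and $\psi_{J'}$ therefore coincide where both coordinates are finite. Moreover, the law for $\psi_J$ is concentrated on $\{b_J<\infty\}$. It follows that, if $J$ is uniform and $\psi_J$ is prepared, then $J$ is uniform on $E$ given $b$.

For $j\in E$, the variable $\sqrt s\,\one[j\ne J]$ thus has conditional variance $s\,|E|^{-1}(1-|E|^{-1})$ given $b$. With Eq.~\eqref{eq:nu},
\begin{equation}
\EE\sum_{j\in E}\left(\sqrt s\,\one[j\ne J]-b_j\right)^2\ge s\left(1-\EE[1/|E|]\right)\ge s\left(1-\frac1{\ln d}\right).
\end{equation}
Next, $\EE[|E|-1]\le(d-1)e^{-s}$ and $\EE(\xi-\sqrt s)^2\le\operatorname{Var}(\xi^2)/s=1/(d-1)$. Since $\xi$ and $E$ are independent, Eq.~\eqref{eq:xi} gives
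\begin{equation}
\EE\sum_{j\in E}\left(\sqrt s\,\one[j\ne J]-a_j^*\right)^2\le e^{-s}.
\end{equation}
By Minkowski's inequality and Eq.~\eqref{eq:cost},
\begin{equation}
c\ge\left(\sqrt{s(1-1/\ln d)}-e^{-s/2}\right)^2=\ln d-\ln\ln d-1+o(1).
\end{equation}
This is false for large $d$. Some experiment of the sequence therefore has the property claimed.

\section{Continuous models; the pointer revisited}
\label{sec:pointer}

\subsection{Readings that persist}

The upper bounds extend to continuous models such as CSL~\cite{gpr} and QMUPL~\cite{dio}. These are defined by a linear equation
\begin{equation}
d\varphi_t=\Big[-\frac i\hbar H_t\,dt+\sum_kA_k\,dB_{k,t}-\frac12\sum_kA_k^2\,dt\Big]\varphi_t ,
\end{equation}
with self-adjoint $A_k$ and independent Wiener processes $B_k$. We assume the usual well-posedness for the initial states considered. That is, $\|\varphi_t\|^2$ is a strictly positive martingale with $d\|\varphi_t\|^2=2\|\varphi_t\|^2\sum_k\langle A_k\rangle_t\,dB_{k,t}$, and $\sum_k\int_0^T\langle A_k\rangle_t^2dt<\infty$ almost surely.

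The record now consists of $\phi$ and the path of $B$. Its physical density with respect to the law of $\phi$ and the Wiener measure is $\|\varphi_T\|^2$, which gives Property 1. Take as the history $h_k(t)=\langle A_k\rangle_t$, with the $L^2$ norm. For CSL this is a multiple of the smeared mass density. By It\^o's formula $p_\rho=\exp(2\int h^\rho\cdot dB-2\|h^\rho\|^2)$, so
\begin{equation}
\sqrt{p_\rho p_\sigma}\;e^{\|h^\rho-h^\sigma\|^2/2}=\exp\Big(\int(h^\rho+h^\sigma)\cdot dB-\frac12\|h^\rho+h^\sigma\|^2\Big).
\end{equation}
This is the final value of a positive local martingale starting at one. Property 2 follows, and with it Theorems 1 and 2.

The numerical values of Ref.~\cite{bgs} come from the QMUPL model of Ref.~\cite{bs}. There $A=\sqrt{\lambda_P}\,q$, where $q$ is the position of a one-gram pointer and $\lambda_P\simeq5.9\times10^{21}\,$m$^{-2}$s$^{-1}$. The history is then $\sqrt{\lambda_P}\,q_t$, with $q_t=\langle q\rangle_t$.

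Let $I_v$ be closed intervals at mutual distances at least $\ell$. Say that the outcome is $v$ if $q_t\in I_v$ for almost every $t\in[T-\tau,T]$. This is a calibration with $\delta^2=\lambda_P\ell^2\tau$. Theorem 1(b) gives a POVM with error at most
\begin{equation}
\eta(\psi)+\sqrt d\;e^{-\lambda_P\ell^2\tau/4}.
\end{equation}
For $\ell=10^{-6}\,$m and $\tau=10^{-6}\,$s, the second term is below $10^{-600}\sqrt d$. The corresponding term of Eq.~\eqref{eq:bgs} is $2\times10^{-16}$. No bound on $\sigma_q$ is needed, but $\eta$ now refers to a reading that lasts for a microsecond.

\subsection{Instantaneous readings}

The reading considered in Ref.~\cite{bgs} is taken at one instant, and so it provides no separation between histories. Localization can be dispensed with in this case too, provided that the pointer gives a definite reading for \emph{every} initial state.

Consider any of the models above. Let $q^\psi(\omega)$ be the mean position of the pointer at time $T$. We assume that for almost every $\omega$ it exists for all $\psi\ne0$. Then $p_\psi q^\psi$, like $p_\psi$, is a Hermitian quadratic form in $\psi$. The outcome is $Z=v$ if $q^\psi\in I_v$.\\

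\noindent\textsc{Theorem 4.} Let the closed intervals $I_v$ have lengths at most $w$ and mutual distances at least $\ell>0$. Suppose that, for every unit vector $\psi\in{\mathcal H}^S$, the outcome is undefined with probability at most $\eta\in(0,1/2]$. Then there is a POVM such that, for all unit vectors $\psi$ and all $V$,
\begin{equation}
\left|\PP^\psi[Z\in V]-\braket{\psi|O_V|\psi}\right|\le58\,d\left(1+\frac{2w}\ell\right)\eta\left\lceil\log_2\frac1\eta\right\rceil .
\end{equation}

For $d=2$ and the values $w=10^{-7}\,$m, $\ell=10^{-6}\,$m, $\eta=10^{-17}$ of Ref.~\cite{bgs}, the bound is below $10^{-13}$, whatever the spread of the wave function. The reason is that, if two states give different readings on the same record, many of their superpositions put the pointer in a gap.

For the proof, put $\kappa=1+2w/\ell$ and $k_\eta=\lceil\log_2(1/\eta)\rceil$. Fix unit vectors $\psi,\psi'$ and an integer $j\ge0$, and consider
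\begin{equation}
\chi=\cos\theta\;\psi+2^{-j/2}e^{i\varphi}\sin\theta\;\psi',
\end{equation}
with $\theta,\varphi$ independent and uniform on $[0,2\pi)$. Let $\Omega_j$ be the set of records on which $Z^\psi\nsim Z^{\psi'}$ and $2^j\le p_{\psi'}/p_\psi<2^{j+1}$.

Fix a record in $\Omega_j$, and write $p=p_\psi$ and $p'=2^{-j}p_{\psi'}\in[p,2p)$. For fixed $\varphi$, the weight $p_\chi$ is a real quadratic form in $(\cos\theta,\sin\theta)$. Its matrix $\Gamma$ has diagonal entries $p,p'$ and off-diagonal entry $c_0\sqrt{pp'}\cos(\varphi-\varphi_0)$, with $0\le c_0\le1$. For one third of the phases, $|\cos(\varphi-\varphi_0)|\le1/2$. For these phases $\Gamma\ge p/2$ and $\det\Gamma\le2p^2$.

Fix such a phase, and let $\vartheta$ be the polar angle of $\Gamma^{1/2}(\cos\theta,\sin\theta)$. Then $d\vartheta/d\theta=\sqrt{\det\Gamma}/p_\chi$. Since $q^\chi$ is a ratio of quadratic forms with denominator $p_\chi$, we get
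\begin{equation}
p_\chi\,d\theta\ge\frac p{4\sqrt2}\,d\vartheta,\qquad q^\chi=q_0+q_1\cos2(\vartheta-\vartheta_0)
\end{equation}
for suitable constants $q_0,q_1,\vartheta_0$.

The range of $q^\chi$ contains $q^\psi$ and $q^{\psi'}$, so it meets some number $n\ge2$ of the intervals. It contains a length of at least $(n-1)\ell$ outside them, and at most $nw\le2(n-1)w$ inside. The fraction outside is thus at least $1/\kappa$. For uniform $\vartheta$, the variable $q^\chi$ has the arcsine density, which is at least $2/\pi$ times the uniform density on its range. On $\Omega_j$ we therefore have
\begin{equation}
\EE_{\theta,\varphi}\left[p_\chi\one[Z^\chi\text{ undefined}]\right]\ge\frac13\cdot\frac p{4\sqrt2}\cdot\frac2{\pi\kappa}\ge\frac p{27\kappa}.
\end{equation}
By hypothesis, the integral of the left-hand side over all records is at most $\eta\,\EE\|\chi\|^2\le\eta$. Hence $\int_{\Omega_j}p_\psi\,d\mu\le27\kappa\eta$.

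Sum this over $0\le j<k_\eta$, and repeat with $\psi$ and $\psi'$ exchanged. On the remaining records with $Z^\psi\nsim Z^{\psi'}$, we have $\min(p_\psi,p_{\psi'})\le\eta\,(p_\psi+p_{\psi'})$. Thus
\begin{equation}\label{eq:min}
\int\min(p_\psi,p_{\psi'})\,\one[Z^\psi\nsim Z^{\psi'}]\,d\mu\le(54\kappa k_\eta+2)\,\eta .
\end{equation}

Finally, fix an orthonormal basis $e_1,\dots,e_d$. Given the record, choose $i$ with probability $p_{e_i}/\Tr M$. Set $\hat Z=Z^{e_i}$ if this is defined, and give $\hat Z$ a fixed value otherwise. By Property 1 the law of $\hat Z$ is that of a POVM. We have $p_\psi p_{e_i}/\Tr M\le\min(p_\psi,p_{e_i})$. By Eq.~\eqref{eq:min}, the probability that $Z$ is undefined or differs from $\hat Z$ is therefore at most
\[
\eta+d\,[\eta+(54\kappa k_\eta+2)\eta]\le58\,d\kappa k_\eta\eta .
\]
This proves the theorem.

\section{Conclusions}
\label{sec:concl}

We have derived the operator formalism from the mass density of a DRM without solving the dynamics or assuming that anything is localized. It is enough that the experiment displays an outcome with high probability, and that different outcomes correspond to sufficiently different histories. In the GRW model the required squared separation is $\ln d$ for POVM statistics and $2\ln d$ for reading the outcome from the flashes, up to constants depending only on the accuracy.

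Unlike Eq.~\eqref{eq:bgs}, our bounds require a finite-dimensional space of preparations. Theorem 3 shows that this cannot be avoided in Theorems 1 and 2. Its examples use specially designed Hamiltonians and finite sets of preparations, so restricted classes of experiments may admit smaller thresholds. We do not know whether the dependence on $d$ and $\eta$ in Theorem 4 is optimal.

\end{document}
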